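# A Massey product in the boundary manifold of a line arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Suciu characterized pencils and near-pencils, among line arrangements in $\mathbb{CP}^2$, by each of three properties of the boundary manifold: formality, $1$-formality of the fundamental group, and the tangent cone formula. We give a short proof of this theorem. In any other arrangement, a triangle of lines carries a triple Massey product, which we evaluate as a sum of six terms of the same sign. This one computation rules out all three properties. We also recover the twisted Alexander polynomials and the first characteristic variety, without using a presentation of the group.

## 1 Introduction

### 1.1 Formality of the boundary

Let $\mathcal A=\{\ell_0,\dots,\ell_n\}$ be a set of distinct lines in $\mathbb{CP}^2$. A regular neighborhood of their union is bounded by a closed, oriented $3$-manifold $M$, the *boundary manifold* of $\mathcal A$. Put $G=\pi_1(M)$. The arrangement is a *pencil* if its lines are concurrent. It is a *near-pencil* if it is not a pencil, but becomes one when a line is removed.

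Cohen and Suciu [4, Theorem 9.7] proved that these are precisely the arrangements for which $M$ is formal, precisely those for which $G$ is $1$-formal, and precisely those for which the first characteristic and resonance varieties of $G$ satisfy the tangent cone formula
$$\operatorname{TC}_1\bigl(V^1_1(G)\bigr)=\mathcal R^1_1(G).\tag{1}$$
Our purpose is to give a direct proof of this result, which appears below as Theorem 5.1.

### 1.2 Earlier work

The proof in [4] determines both sides of (1). For the left side, it derives a minimal presentation of $G$ from one due to Westlund, computes the Alexander polynomial, and applies McMullen's theorem on Alexander ideals. For the right side, it uses the description of $H^*(M)$ as the double of the Orlik–Solomon algebra, obtained in [3] by Hodge theory. The two sides differ, and the tangent cone theorem of Dimca, Papadima and Suciu [5] turns this difference into non-formality.

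Suciu's later accounts [13, 14] follow the same route. Sugawara [16] has given a combinatorial proof of the doubling formula, building on work of Doig and Horn [6]. Massey products are considered in [4, Section 9.1], but are set aside because of their indeterminacy.

### 1.3 Triangles and Massey products

To classes $a,b\in H^1(M;\mathbb R)$ with $ab=0$ one attaches a number $\lambda(a,b)$, by pairing the Massey product $\langle a,a,b\rangle$ with $b$. This number has no indeterminacy. It vanishes if $G$ is $1$-formal, or if $a$ and $b$ are proportional.

Suppose $\mathcal A$ is neither a pencil nor a near-pencil. For a suitable choice of the line at infinity $\ell_0$, three of the other lines form an affine triangle, with vertices $p,q,r$ of multiplicities $m_p,m_q,m_r$. Let $a$ be the winding class of the affine defining polynomial. In Section 3 we write down a class $b$ with $ab=0$ and
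$$\lambda(a,b)=-2\Bigl(\frac1{m_p}+\frac1{m_q}+\frac1{m_r}\Bigr).\tag{2}$$
So $G$ is not $1$-formal, and $a$ lies in the right side of (1). A Mayer–Vietoris sequence shows that $a$ does not lie in the left side.

None of the results listed in Section 1.2 is used. Besides textbook topology, we need the plumbing description of a neighborhood of a normal crossing curve, the formulation of $1$-formality by differential graded algebras, and the fact that products and connected sums preserve formality.

The obstruction itself is classical. The number $\lambda$ is a de Rham version of the Sato–Levine invariant [12]. Products of the form $\langle a,a,b\rangle$ were used for mapping tori by Fernández, Gray and Morgan [7] and by Bazzoni, Fernández and Muñoz [1]; see also Papadima and Suciu [11]. Our forms are modeled on the plumbing tori and vertical annuli that serve in [6, 16] to compute cup products. What we add is the evaluation of $\lambda$ along a cycle of the plumbing graph, and the choice of a class for which no cancellation can occur.

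### 1.4 Alexander polynomials

The proof in [4] also yields formulas for the twisted Alexander polynomials of $G$ and for $V^1_1(G)$. Although Theorem 5.1 no longer depends on them, we give brief proofs of both in Section 6.

## 2 The boundary manifold as a plumbing

In this section, we fix a model for $M$ and choose the class $a$.

### 2.1 Vertex pieces and necks

Assume $n\ge1$. Let $\Gamma$ be the incidence graph of $\mathcal A$. Its vertices are the lines and the intersection points, and each point is joined to the lines through it. Write $m_v$ for the degree of a vertex $v$.

Blow up all the intersection points, double points included. The total transform of $\bigcup\ell_i$ is a normal crossing curve with dual graph $\Gamma$ and components $L_v\cong\mathbb{CP}^1$. Near each crossing $L_u\cap L_v$, fix holomorphic coordinates with $L_u=\{x=0\}$ and $L_v=\{y=0\}$, scaled so that the closed unit bidisks about the crossings are disjoint.

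A regular neighborhood of this curve is a plumbing of disk bundles over the $L_v$; see Mumford [10], and Hironaka [9] for arrangements. Its boundary $M$ is thus covered by open sets $M_v$ with the following properties.

* **(P1)** $M_v$ is an oriented circle bundle over the surface $S_v$ obtained from $L_v$ by deleting a closed disk about each of its $m_v$ crossings. In particular, $M_v\cong S^1\times S_v$. The fiber $z_v$ is a meridian of $L_v$.

* **(P2)** For $u\ne v$, the set $M_u\cap M_v$ is empty unless $u$ and $v$ are adjacent. In that case it is the *neck*
$$T_{uv}=\{|xy|=\epsilon,\ |x|<1,\ |y|<1\}\cong S^1\times S^1\times(\epsilon,1),$$
oriented as the boundary of $\{|xy|\le\epsilon\}$. The neck is the part of $M_u$ lying over the end $\{\epsilon<|y|<1\}$ of $S_u$, with projection $y$. Likewise, it is the part of $M_v$ over an end of $S_v$, with projection $x$.

On $T_{uv}$, put $\theta_u=\frac1{2\pi}\arg x$ and $\theta_v=\frac1{2\pi}\arg y$. The complex orientation is given by
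$$d\log|x|\wedge d\theta_u\wedge d\log|y|\wedge d\theta_v=d\log|xy|\wedge d\log|x|\wedge d\theta_u\wedge d\theta_v .$$
Therefore
$$d|x|\wedge d\theta_u\wedge d\theta_v\quad\text{is positive on }T_{uv}.\tag{3}$$

Let $f_i$ be a linear form defining $\ell_i$. If the integers $c_i$ add up to $0$, then $f=\prod f_i^{c_i}$ is a nowhere zero function on $M$. Its *winding class* $[f]\in H^1(M;\mathbb Z)$, represented by $\frac1{2\pi}d\arg f$, assigns to $z_v$ the order of $f$ along $L_v$:
$$[f](z_{\ell_i})=c_i,\qquad [f](z_p)=\sum_{\ell_i\ni p}c_i.\tag{4}$$

**Example 2.2.** Let $\mathcal A$ be a pencil or a near-pencil, and blow up only the center of the pencil. The result is a $\mathbb{CP}^1$-bundle over $\mathbb{CP}^1$. The total transform consists of $n+1$ fibers and one section, or of $n$ fibers and two disjoint sections. Its exterior is an oriented disk or annulus bundle over a sphere with holes, hence a product. Writing $P_j$ for the sphere with $j$ holes and $\Sigma_g$ for the closed orientable surface of genus $g$, we find, as in [3, 4], that
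$$M=\partial(P_{n+1}\times D^2)=\#^n(S^1\times S^2)\quad\text{or}\quad M=\partial(P_n\times[0,1]\times S^1)=\Sigma_{n-1}\times S^1,$$
respectively. The first formula includes the case of a single line, where $M=S^3$.

### 2.3 A positive hexagon

The following lemma is all that we need from the combinatorics of $\mathcal A$.

**Lemma 2.4.** *If $\mathcal A$ is neither a pencil nor a near-pencil, there are a class $a\in H^1(M;\mathbb R)$ and a hexagon in $\Gamma$ such that $a(z_v)\neq0$ at every vertex of $\Gamma$, and $a(z_v)>0$ at every vertex of the hexagon.*

*Proof.* We first find four lines of $\mathcal A$, no three of them concurrent. There are at least four lines, and if all intersection points are double, any four will do. Otherwise, let $o$ be a point on at least three lines. By hypothesis, there are two lines $\ell,\ell'$ missing $o$. At most one line through $o$ contains $\ell\cap\ell'$. Take two other lines through $o$, together with $\ell$ and $\ell'$.

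Number these four lines $\ell_0,\dots,\ell_3$. The points $p=\ell_1\cap\ell_2$, $q=\ell_2\cap\ell_3$ and $r=\ell_3\cap\ell_1$ are distinct and lie off $\ell_0$. Take the hexagon $\ell_1,p,\ell_2,q,\ell_3,r$ and the class
$$a=[f_1\cdots f_n/f_0^{\,n}].$$
By (4), the number $a(z_v)$ is $-n$ at $\ell_0$ and $1$ at the other lines. It is $m_v$ at a point off $\ell_0$, and $m_v-(n+1)$ at a point on $\ell_0$. The last value is nonzero because $\mathcal A$ is not a pencil. ∎

## 3 Massey products

In this section, we define the number $\lambda$, check that it obstructs $1$-formality, and compute it along a cycle of $\Gamma$.

### 3.1 A numerical invariant

Let $a,b\in H^1(M;\mathbb R)$ satisfy $ab=0$. Choose closed forms $\alpha,\beta$ representing them, and a $1$-form $\gamma$ with $d\gamma=\alpha\wedge\beta$. Set
$$\lambda(a,b)=\int_M\alpha\wedge\beta\wedge\gamma .$$
By Stokes' theorem, this does not depend on the choices:

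* Adding a closed form $\kappa$ to $\gamma$ adds $d(\gamma\wedge\kappa)$ to the integrand.
* Replacing $(\alpha,\gamma)$ by $(\alpha+dg,\ \gamma+g\beta)$ adds $d(g\,\beta\wedge\gamma)$.
* A change of $\beta$ reduces to the previous case, by the symmetry $(\alpha,\beta,\gamma)\mapsto(\beta,\alpha,-\gamma)$.

If $a$ and $b$ are linearly dependent, we may take $\alpha\wedge\beta=0$ and $\gamma=0$. Thus
$$\lambda(a,b)\ne0\ \Longrightarrow\ a\text{ and }b\text{ are linearly independent}.\tag{5}$$

Recall that $G$ is *$1$-formal* if its Malcev Lie algebra is the completion of a quadratic Lie algebra. An equivalent form of the definition (see Sullivan [17] and Suciu and Wang [15]) asks for a connected commutative differential graded algebra $\mathcal M$ and morphisms
$$\Omega^*(M)\xleftarrow{\ \varphi\ }\mathcal M\xrightarrow{\ \psi\ }\bigl(H^*(M;\mathbb R),\,d=0\bigr),\tag{6}$$
each inducing a bijection on $H^1$ and an injection on $H^2$. The manifold $M$ is *formal* if $\varphi$ and $\psi$ can be chosen to induce bijections in all degrees. Both notions are the same over $\mathbb R$ as over $\mathbb Q$.

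The next lemma is the usual vanishing of Massey products under formality.

**Lemma 3.2.** *If $G$ is $1$-formal, then $\lambda(a,b)=0$ whenever $ab=0$.*

*Proof.* Choose cocycles $\tilde a,\tilde b\in\mathcal M^1$ whose images under $\varphi$ represent $a$ and $b$. Since $\varphi$ is injective on $H^2$, we have $\tilde a\tilde b=dc$ for some $c\in\mathcal M^1$. Since $\psi$ is onto on $H^1$, we may subtract a cocycle from $c$ and assume $\psi(c)=0$.

Now $\tilde ac$ is a $2$-cocycle killed by $\psi$, so it is exact. Then $\tilde a\tilde bc=-\tilde b\cdot\tilde ac$ is exact too, and $\lambda(a,b)=\int_M\varphi(\tilde a\tilde bc)=0$. ∎

### 3.3 The invariant of a cycle

Here is the main computation.

**Proposition 3.4.** *Let $v_1,\dots,v_s$ be the successive vertices of a simple cycle in $\Gamma$, indexed modulo $s$. Let $a\in H^1(M;\mathbb R)$, and suppose the numbers $a_i=a(z_{v_i})$ are nonzero. Then there is a class $b\in H^1(M;\mathbb R)$ with $ab=0$ and*
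$$\lambda(a,b)=-\sum_{i=1}^s\frac1{a_ia_{i+1}}.$$

*Proof.* Write $T_i$ for the neck between $v_i$ and $v_{i+1}$, and $\theta_i,\theta_{i+1}$ for its angular coordinates. Represent $a$ by a closed form $\alpha$ with
$$\alpha=a_i\,d\theta_i+a_{i+1}\,d\theta_{i+1}\quad\text{on }T_i.$$
This is possible because any representative differs from the displayed form by some $dg$ near the closure of $T_i$. We extend $g$ to $M$ by a cutoff, and subtract its differential.

On $L_{v_i}\cong\mathbb{CP}^1$, take a coordinate $w$ with its zero on $L_{v_{i+1}}$ and its pole on $L_{v_{i-1}}$. Adjust the form $\frac{1}{2\pi a_i}d\arg w$ on the ends of $S_{v_i}$ in the same way, and pull it back to $M_{v_i}$. By (P2), we obtain a closed form $\eta_i$ on $M_{v_i}$ with
$$\eta_i=\frac{d\theta_{i+1}}{a_i}\ \text{ on }T_i,\qquad \eta_i=-\frac{d\theta_{i-1}}{a_i}\ \text{ on }T_{i-1},\qquad \eta_i=0\ \text{ on its other necks}.$$
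Consecutive forms differ by a multiple of $\alpha$:
$$\eta_i-\eta_{i+1}=\frac{d\theta_{i+1}}{a_i}+\frac{d\theta_i}{a_{i+1}}=\frac{\alpha}{a_ia_{i+1}}\quad\text{on }T_i.\tag{7}$$

Choose a partition of unity $\{h_v\}$ subordinate to the cover $\{M_v\}$, depending only on $|x|$ in each neck, and write $h_i=h_{v_i}$. On $T_i$, with $L_{v_i}=\{x=0\}$, the function $h_{i+1}=1-h_i$ equals $0$ near $|x|=\epsilon$ and $1$ near $|x|=1$. Define smooth forms on $M$ by
$$\gamma=\sum_{i=1}^s h_i\eta_i,\qquad \beta=\frac{dh_{i+1}}{a_ia_{i+1}}\ \text{ on }T_i,\qquad \beta=0\ \text{ off }\textstyle\bigcup T_i.$$
The form $\beta$ is closed; let $b$ be its class.

Off $\bigcup T_i$, both $\alpha\wedge\beta$ and $d\gamma=\sum dh_i\wedge\eta_i$ vanish. On $T_i$, equation (7) gives
$$d\gamma=(\eta_i-\eta_{i+1})\wedge dh_{i+1}=\alpha\wedge\beta .$$
So $d\gamma=\alpha\wedge\beta$ everywhere, and $ab=0$.

By (7) again, $\gamma-\eta_i$ is a function multiple of $\alpha$ on $T_i$. There we have
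$$\alpha\wedge\beta\wedge\gamma=\alpha\wedge\beta\wedge\eta_i=-\frac{dh_{i+1}\wedge d\theta_i\wedge d\theta_{i+1}}{a_ia_{i+1}}.$$
By (3), the numerator has integral $1$ over $T_i$. Summing over $i$ gives the formula. ∎

For the class and the hexagon constructed in Lemma 2.4, the numbers $a_i$ are $1,m_p,1,m_q,1,m_r$. This yields (2).

*Remark.* Up to sign, $\alpha\wedge\gamma$ represents the Massey product $\langle a,a,b\rangle$. Its indeterminacy, $aH^1+H^1b$, is annihilated by $b$. So this product does not contain zero when $\lambda(a,b)\ne0$.

## 4 Jumping loci

In this section, we show that the class of Lemma 2.4 lies outside the tangent cone, and we verify (1) for pencils and near-pencils.

### 4.1 The two varieties

The *characteristic variety* $V^1_1(G)$ consists of the characters $\rho\colon G\to\mathbb C^*$ with $H^1(M;\mathbb C_\rho)\ne0$. The *resonance variety* $\mathcal R^1_1(G)$ consists of the classes $a\in H^1(M;\mathbb C)$ for which the complex $(H^*(M;\mathbb C),\,a\,\cdot)$ is not exact in degree $1$. Thus a nonzero class $a$ is resonant if and only if $ab=0$ for some $b\notin\mathbb Ca$.

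Both sets are Zariski closed, and are unchanged when $M$ is replaced by another connected complex with fundamental group $G$. The map $\xi\mapsto e^\xi$ identifies $H^1(M;\mathbb C)$ with the tangent space to the character group at $1$.

**Lemma 4.2.** *If $a(z_v)\neq0$ for every vertex $v$ of $\Gamma$, then $a\notin\operatorname{TC}_1(V^1_1(G))$.*

*Proof.* Let $\rho$ be a character with $\rho(z_v)\ne1$ for all $v$. Each piece $M_v$, and each neck, is a product with a circle on which $\rho$ is nontrivial. By the Künneth formula, all of them are $\mathbb C_\rho$-acyclic. Now $M$ is the union of the open sets $\bigsqcup_\ell M_\ell$ and $\bigsqcup_pM_p$, which meet in the disjoint union of the necks. The Mayer–Vietoris sequence gives $H^*(M;\mathbb C_\rho)=0$.

Hence the function $\prod_v(e^{\xi(z_v)}-1)$ vanishes whenever $e^\xi\in V^1_1(G)$. Its initial form, $\prod_v\xi(z_v)$, therefore vanishes on the tangent cone. It does not vanish at $a$. ∎

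**Lemma 4.3.** *Formula (1) holds for pencils and near-pencils.*

*Proof.* For a single line, both sides are empty. Otherwise, by Example 2.2, $G$ is the fundamental group of $Y$ or of $Y\times S^1$, where $Y$ is a nontrivial wedge of circles or a closed orientable surface of positive genus.

For $\rho\ne1$ and $a\neq0$, the groups $H^j(Y;\mathbb C_\rho)$ and $H^j(H^*(Y;\mathbb C),a)$ vanish unless $j=1$; for a surface and $j=2$, this is Poincaré duality. In degree $1$, both then have dimension $-\chi(Y)$. So the two varieties of $Y$ fill their ambient spaces if $\chi(Y)<0$, and reduce to $\{1\}$ and $\{0\}$ if $\chi(Y)=0$.

By the Künneth formula, passing to $Y\times S^1$ replaces these varieties by their products with $\{1\}$ and $\{0\}$. In every case, (1) holds. ∎

## 5 Formality

We now assemble the proof of the main result.

**Theorem 5.1** (Cohen and Suciu [4]). *For a line arrangement $\mathcal A$ in $\mathbb{CP}^2$ with boundary manifold $M$ and $G=\pi_1(M)$, these conditions are equivalent:*

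* *(i) $M$ is formal;*
* *(ii) $G$ is $1$-formal;*
* *(iii) $\operatorname{TC}_1(V^1_1(G))=\mathcal R^1_1(G)$;*
* *(iv) $\mathcal A$ is a pencil or a near-pencil.*

*Proof.* Suppose (iv) holds. Spheres are formal, and so are products and connected sums of formal closed oriented manifolds. Example 2.2 therefore gives (i), which implies (ii) by (6). Lemma 4.3 gives (iii).

Suppose (iv) fails, and take the class $a$ and the hexagon of Lemma 2.4. Proposition 3.4 provides a class $b$ with $ab=0$ and $\lambda(a,b)<0$. By Lemma 3.2, condition (ii) fails, and hence so does (i). By (5), the class $a$ lies in $\mathcal R^1_1(G)$. By Lemma 4.2, it does not lie in $\operatorname{TC}_1(V^1_1(G))$. So (iii) fails as well. ∎

*Remark.* When (iv) fails, the same argument shows that every real class which is positive on the six meridians of the hexagon is resonant. These classes form a nonempty open subset of $H^1(M;\mathbb R)$, which is Zariski dense in $H^1(M;\mathbb C)$. This recovers the equality $\mathcal R^1_1(G)=H^1(M;\mathbb C)$ of [4, Corollary 8.7].

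## 6 Alexander polynomials and the characteristic variety

In this section, we refine the argument of Lemma 4.2 to obtain [4, Theorems 5.2 and 8.3]. Cutting along tori is the standard method for such formulas. It is used in [4], and in torsion computations by Cogolludo and Florens [2] and Friedl and Nagel [8]. Here we localize first, so that a count of lengths replaces the Fox calculus.

Assume throughout that $\mathcal A$ is not a pencil, so that $m_v\ge2$ for all $v$. The graph used in [4] is obtained from $\Gamma$ by suppressing the double points. These vertices have degree $2$, and contribute nothing to the formulas below.

### 6.1 Twisted Alexander polynomials

Let $H=H_1(M;\mathbb Z)/\text{torsion}$ and $\Lambda=\mathbb C[H]$, and let $t_v\in H$ be the class of $z_v$. We claim that
$$\text{if $u$ and $v$ are adjacent, then $t_u,t_v$ are part of a basis of $H$.}\tag{8}$$
Indeed, given a point $p\in\ell_i$, choose another line $\ell_j$ through $p$ and a line $\ell_l$ missing $p$. By (4), the integral classes $[f_i/f_j]$ and $[f_j/f_l]$ take the values $(1,0)$ and $(0,1)$ on the pair $(z_{\ell_i},z_p)$.

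Given a representation $\phi\colon G\to\mathrm{GL}_k(\mathbb C)$, let $g\in G$ act on $\Lambda^k$ by $\bar g\,\phi(g)$, where $\bar g$ is the image of $g$ in $H$. The *twisted Alexander polynomial* $\Delta_1^\phi(G)$ is the order of the $\Lambda$-module $H_1(G;\Lambda^k)=H_1(M;\Lambda^k)$. It is defined up to units. We write the characteristic polynomial of $\phi(z_v)$ in the form suited to this action,
$$D_v=\det\bigl(t_v\,\phi(z_v)-I\bigr).$$

**Theorem 6.2** (Cohen and Suciu [4]). *Up to units, $\Delta_1^\phi(G)=\prod_vD_v^{\,m_v-2}$. In particular, the Alexander polynomial of $G$ is $\prod_v(t_v-1)^{m_v-2}$.*

*Proof.* Fix an irreducible $F\in\Lambda$. Let $R=\Lambda_{(F)}$ be the corresponding discrete valuation ring, and put $W=R^k$. The exponent of $F$ in $\Delta^\phi_1(G)$ is the length of the $R$-module $H_1(M;W)$.

By (8), each $D_v$ is nonzero. So $z_v-1$ is injective on $W$, and the length of its cokernel $Q_v$ is the exponent of $F$ in $D_v$. Let $Y$ be $S_v$ or one of its ends. The chain complex of $S^1\times Y\subseteq M_v$ is the mapping cone of $z_v-1$ acting on $C_*(Y;W)$. Hence
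$$H_*(S^1\times Y;W)\cong H_*(Y;Q_v).$$

If $u$ and $v$ are adjacent, (8) shows that $D_u$ and $D_v$ are polynomials in different variables, hence coprime. So $Q_u=0$ or $Q_v=0$, and every neck is $W$-acyclic. The Mayer–Vietoris sequence now gives
$$H_1(M;W)\cong\bigoplus_vH_1(S_v;Q_v).$$

Moreover, $H_0(S_v;Q_v)=H_0(M_v;W)$ vanishes, being a quotient of the $H_0$ of a neck. Since $S_v$ is homotopy equivalent to a graph with Euler characteristic $2-m_v$, the length of $H_1(S_v;Q_v)$ is $m_v-2$ times that of $Q_v$. Thus $F$ has the same exponent on both sides of the formula. ∎

### 6.3 The first characteristic variety

If $\mathcal A$ has three lines, then $M$ is the $3$-torus and $V^1_1(G)=\{1\}$. In the remaining cases the answer is as follows.

**Theorem 6.4** (Cohen and Suciu [4]). *If $\mathcal A$ has at least four lines and is not a pencil, then*
$$V^1_1(G)=\bigcup_{m_v\ge3}\{\rho\mid\rho(z_v)=1\}.$$

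*Proof.* Some vertex has degree at least $3$, since if all points are double, each line has degree $n\ge3$. Suppose $\rho(z_v)\ne1$ whenever $m_v\ge3$. The corresponding pieces $M_v$ and their necks are $\mathbb C_\rho$-acyclic. If $m_v=2$, the inclusion of either neck in $M_v$ is a homotopy equivalence. As $\Gamma$ is connected, it follows that all pieces and necks are acyclic. Hence $H^1(M;\mathbb C_\rho)=0$.

Conversely, suppose $m_v\ge3$ and $\rho(z_v)=1$. Assume first that $\rho(z_u)\ne1$ for every neighbor $u$ of $v$. The necks of $M_v$ are then acyclic, so $H^1(M_v;\mathbb C_\rho)$ is a direct summand of $H^1(M;\mathbb C_\rho)$. This summand contains $H^1(S_v;\mathbb C_\rho)$, which has dimension at least $m_v-2>0$. So $\rho\in V^1_1(G)$.

In general, (8) allows us to choose $\xi\in H^1(M;\mathbb C)$ with $\xi(z_v)=0$ and $\xi(z_u)\ne0$ for every neighbor $u$. The previous case applies to $\rho\,e^{\tau\xi}$ for all small $\tau\neq0$. Since $V^1_1(G)$ is closed, it contains $\rho$. ∎
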